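\documentclass{amsart}

\usepackage{amsthm, amssymb}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{prob}{Problem}
\theoremstyle{remark}
\newtheorem{exa}[prop]{Example}
\newtheorem{rem}[prop]{Remark}
\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\ini}{\mathrm{in}}
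\newcommand{\SVT}{\mathrm{SVT}}
\newcommand{\SSYT}{\mathrm{SSYT}}

\title{Crystal bases for square root crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yu found square roots of the crystal operators on set-valued tableaux and used them to prove a rule for Lascoux polynomials.
The resulting square root crystals have had only combinatorial definitions, and Marberg, Tong and Yu asked how they are related to representation theory.
We define crystal bases for modules over the Lie superalgebra $\gl_n\ltimes\K^n[t]$.
For every partition we construct a module with a crystal basis whose crystal is Yu's.
We show that tensor products of modules, with separated spectral parameters, obey the tensor product rule for square root crystals.
We then lift the crystal bases to bases that are compatible with all simple roots at once.
It follows that the K-theoretic Littlewood--Richardson coefficients are dimensions of explicit vector spaces, as in the formula of Parthasarathy, Ranga Rao and Varadarajan.
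\end{abstract}

\maketitle

\section{Introduction}
\label{S: Introduction}

This paper shows that the square root crystals on set-valued tableaux come from representations of a Lie superalgebra.
Three families of objects are involved.
\begin{enumerate}
\item[$\bullet$] Kashiwara crystals.
The set $\SSYT_n(\la)$ of semistandard tableaux is a basis at $q=0$ of the irreducible $U_q(\gl_n)$-module of highest weight $\la$~\cite{K}.
Its character is the Schur polynomial $s_\la$.
\item[$\bullet$] Grassmannian stable Grothendieck polynomials.
The polynomial $G_\la$ is the generating function of the set $\SVT_n(\la)$ of set-valued tableaux.
Up to sign, the coefficients $c^\nu_{\la\mu}$ in $G_\la G_\mu=\sum_\nu c^\nu_{\la\mu}G_\nu$ are the structure constants of the K-theory of Grassmannians~\cite{B}.
\item[$\bullet$] Square root crystals.
Yu~\cite{Y} defined operators $f_i'$ on $\SVT_n(\la)$ that alternately insert an $i+1$ and delete an $i$.
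Their squares extend the usual crystal operators, and the Demazure subsets that they generate have the Lascoux polynomials as characters.
\end{enumerate}
The first family comes with modules. We supply modules $M(\la)$ for the other two, which completes the following diagram.
Here $V(\la)$ is the irreducible $\gl_n$-module.
\[
\begin{tikzcd}[column sep=huge]
M(\la) \arrow[r,"\text{crystal basis}"] \arrow[d,swap,"\text{lowest degree}"] & \SVT_n(\la) \arrow[r,"\text{character}"] \arrow[d] & G_\la \arrow[d]\\
V(\la) \arrow[r] & \SSYT_n(\la) \arrow[r] & s_\la
\end{tikzcd}
\]

The search for a K-theoretic version of crystals has gone as follows.
\begin{enumerate}
\item[$\bullet$] Monical, Pechenik and Scrimshaw~\cite{MPS} gave $\SVT_n(\la)$ an ordinary crystal structure, which is usually disconnected, and asked for a K-theoretic enrichment.
Pechenik and Scrimshaw~\cite{PS} found one for rectangular shapes.
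\item[$\bullet$] Yu~\cite{Y} treated all shapes in the setting of abstract crystals, and pointed out that these crystals do not come from $U_q(\mathfrak{sl}_n)$-modules.
\item[$\bullet$] Marberg and Tong~\cite{MT} gave axioms and a tensor product for square root crystals.
\item[$\bullet$] Marberg, Tong and Yu~\cite{MTY} proved that normal square root crystals have $G$-positive characters.
They asked for a connection with representation theory.
\item[$\bullet$] Marberg and Scrimshaw~\cite{MS} constructed a square root of $\B(\infty)$ by combinatorial means.
\end{enumerate}
To our knowledge, no representations underlying these crystals were known.

We work with $\g=\gl_n\ltimes\K^n[t]$, where $\K=\Q(q)$ and $\K^n[t]$ is odd and abelian.
To each $i$ we attach the usual lowering operator $F_i$ and an odd operator $\eta_i$ that commutes with it.
The divided powers of Kashiwara's theory are replaced by the sequence
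\[
1,\quad \eta_i,\quad F_i,\quad \eta_iF_i,\quad F_i^2,\quad \dots,
\]
and $f_i'$ is what it means, at $q=0$, to advance one step in this sequence.
With the resulting notion of crystal basis (Definition~\ref{D: crystal basis}) we prove the following.
\begin{enumerate}
\item[$\bullet$] The module $M(\la)$ has a crystal basis whose crystal is Yu's crystal on $\SVT_n(\la)$.
Tensor products of these modules give tensor products of square root crystals (Theorem~\ref{T: Main}).
In particular, every connected normal square root crystal is a component of the crystal of a module.
\item[$\bullet$] Each of these crystal bases lifts to a basis of the module that is compatible with all $i$ at once (Theorem~\ref{T: Global}).
This is an analogue of the good bases of Gelfand and Zelevinsky~\cite{GZ}.
\item[$\bullet$] With $m_i=\mu_i-\mu_{i+1}$, the coefficient $c^\nu_{\la\mu}$ is the dimension of the weight space of weight $\nu-\mu$ in
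\[
M(\la)\Big/\sum_i\big(F_i^{m_i+1}M(\la)+\eta_iF_i^{m_i}M(\la)\big)
\]
(Corollary~\ref{C: PRV}).
In lowest degree this is the formula of~\cite{PRV} for tensor product multiplicities.
\end{enumerate}

Our definition borrows from Kashiwara's crystal lattices~\cite{K} and from perfect and dual perfect bases~\cite{BK, KKKS}.
No quantum group appears: $q$ enters only through the lattice and the points at which $t$ is evaluated.
The tensor product rule comes down to Vandermonde's determinant, and the basis of $M(\la)$ comes from a super version of standard monomials.
We do not realize Yu's Demazure subsets by submodules; see \S\ref{S: Future}.

We collect background in \S\ref{S: Background}.
In \S\ref{S: Modules} we define the modules and crystal bases and state the theorems.
We construct the crystal bases in \S\ref{S: Crystal} and lift them in \S\ref{S: Global}.
Some open problems are in \S\ref{S: Future}.

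\section{Background}
\label{S: Background}

Fix $n\ge2$, and let $\be_1,\dots,\be_n$ be the standard basis of $\Z^n$.
Partitions have at most $n$ parts.
For $i\in[n-1]$ and $\gamma\in\Z^n$, put $h_i(\gamma)=\gamma_i-\gamma_{i+1}$.
If $b$ has a weight, we write $h_i(b)$ for $h_i(\wt(b))$.

\subsection{Square root crystals}

\begin{defn}[\cite{Y, MT}]
A \emph{square root crystal} is a finite set $\B$ with a map $\wt:\B\to\Z^n$ and, for each $i\in[n-1]$, a partition of $\B$ into \emph{double $i$-strings}.
A double $i$-string is a sequence $b_0,\dots,b_{2h}$ with $h=h_i(b_0)$ and
\[
\wt(b_{l+1})-\wt(b_l)=\begin{cases}\be_{i+1}&\text{if $l$ is even,}\\-\be_i&\text{if $l$ is odd.}\end{cases}
\]
We call $b_0$ its \emph{source}.
We set $\ve_i(b_l)=l$, $\varphi_i(b_l)=2h-l$, $f_i'(b_l)=b_{l+1}$ and $e_i'(b_l)=b_{l-1}$, where $b_{-1}=b_{2h+1}=\mathbf 0$.
\end{defn}

Thus $\varphi_i-\ve_i=2h_i$.
A subset closed under all $e_i'$ and $f_i'$ is a \emph{full subcrystal}.
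The character is $\ch(\B)=\sum_b x^{\wt(b)}$.
Let $\pi_i(f)=(x_if-x_{i+1}s_if)/(x_i-x_{i+1})$ be the Demazure operator.
A direct computation gives, for every double $i$-string,
\begin{equation}
\label{E: string}
\sum_l x^{\wt(b_l)}=\pi_i\big((1+x_{i+1})x^{\wt(b_0)}\big).
\end{equation}
In particular $\ch(\B)$ is symmetric.

By~\cite[\S4]{MT}, square root crystals have an associative tensor product. Weights add, and
\begin{equation}
\label{E: tensor}
f_i'(b\otimes c)=\begin{cases}b\otimes f_i'(c)&\text{if }\ve_i(b)<\varphi_i(c),\\ f_i'(b)\otimes c&\text{otherwise.}\end{cases}
\end{equation}
In the tensor product,
\begin{equation}
\label{E: epsilon}
\ve_i(b\otimes c)=\max\{\ve_i(c),\ \ve_i(b)-2h_i(c)\}.
\end{equation}
The \emph{standard crystal} $\bS$ consists of the nonempty subsets $S\subseteq[n]$, with $\wt(S)=\sum_{j\in S}\be_j$.
Its double $i$-strings of positive length are
\[
S\cup\{i\}\longrightarrow S\cup\{i,i+1\}\longrightarrow S\cup\{i+1\},\qquad S\cap\{i,i+1\}=\emptyset.
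\]
Disjoint unions of full subcrystals of tensor powers of $\bS$ are called \emph{normal}.

\subsection{Set-valued tableaux}

A \emph{row filling} of $\la$ puts an element of $\bS$ in each box so that $\max S\le\min S'$ whenever $S'$ is directly right of $S$.
It is a \emph{set-valued tableau} if also $\max S<\min S'$ whenever $S'$ is directly below $S$.
The set of these is $\SVT_n(\la)$.

Reading the columns from left to right, each from bottom to top, identifies $\SVT_n(\la)$ with a full subcrystal of $\bS^{\otimes|\la|}$.
This is \emph{Yu's crystal}; see~\cite[\S4]{Y}, \cite[\S4]{MT} and \cite[Theorem 1.3]{MTY}.
We need to read by rows instead.

\begin{lemma}
\label{L: rows}
Splitting a tableau into rows identifies Yu's crystal $\SVT_n(\la)$ with a full subcrystal of $\SVT_n((\la_n))\otimes\dots\otimes\SVT_n((\la_1))$.
\end{lemma}
\begin{proof}
Fix $i$.
By~\eqref{E: tensor}, deleting a block of consecutive factors with $\ve_i=\varphi_i=0$ does not change the box on which $e_i'$ or $f_i'$ acts.
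So we may delete the boxes that miss $\{i,i+1\}$. Call the others active.
A column has at most two active boxes.
If it has two, call them paired. They are adjacent, the upper contains $i$ but not $i+1$, and the lower contains $i+1$ but not $i$.
In the column word each pair is a block that can be deleted.

By semistandardness, the boxes paired with the row above are the last active boxes of their row, and those paired with the row below are the first.
So in the row word the pairs between two given rows form one block, with all the lower boxes first. This block can also be deleted.
Finally, of two unpaired active boxes in different rows, the lower one is strictly further left.
Hence the remaining boxes are in the same order in both words.
\end{proof}

\subsection{Grothendieck polynomials}

For $O\subseteq[n-1]$ and $\gamma\in\Z^n$, define
\[
\Pi_O=\prod_{a\in O}\prod_{j>a}(1+x_j),\qquad \Delta=\prod_{i<j}\Big(1-\frac{x_j}{x_i}\Big),\qquad G^O_\gamma=\sum_{w\in S_n}w\Big(\frac{x^\gamma\,\Pi_O}{\Delta}\Big).
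\]
For a partition $\la$, we have
\begin{equation}
\label{E: refined}
G^O_\la=\sum_T x^{\wt(T)},
\end{equation}
summed over the $T\in\SVT_n(\la)$ in which every box with more than one entry lies in a row indexed by $O$.
This is a specialization of the bialternant formula~\cite{HJKSS} for the row-refined Grothendieck polynomials of Chan and Pflueger~\cite{CP}.
The case $O=[n-1]$ is $G_\la$, with the parameter $\beta$ of~\cite{Y} set to $1$.

\section{Modules and crystal bases}
\label{S: Modules}

\subsection{The Lie superalgebra}

Let $\K=\Q(q)$.
The Lie superalgebra $\g$ has even part $\gl_n(\K)$ and odd part $\K^n\otimes\K[t]$.
Write $\theta_j(g)$ for the tensor of the $j^{th}$ basis vector with $g\in\K[t]$.
The odd elements anticommute, and $[E_{jk},\theta_l(g)]=\delta_{kl}\theta_j(g)$.
A \emph{module} is a finite-dimensional $\g$-supermodule that is a sum of weight spaces with weights in $\Z^n$.
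A vector is \emph{homogeneous} if it has a weight and a parity.

For $i\in[n-1]$, define
\[
F_i=E_{i+1,i},\qquad \eta_i=\theta_{i+1}(t^i),\qquad r_{i,2a}=F_i^a,\qquad r_{i,2a+1}=\eta_iF_i^a.
\]
Then $F_i\eta_i=\eta_iF_i$ and $\eta_i^2=0$.
Every module $M$ has the filtrations
\[
I_{i,l}M=\sum_{k\ge l}r_{i,k}M=r_{i,l}M+r_{i,l+1}M.
\]
When $i$ is fixed we drop it from all notation.

Let $\Omega$ be the free supercommutative $\K$-algebra on even variables $u_{rj}$ and odd variables $\xi_{rj}$, for $r,j\in[n]$.
We call $r$ the row of the variable.
Given $z\in\K^n$, let $\g$ act on $\Omega$ by
\[
E_{jk}=\sum_r\Big(u_{rj}\frac{\partial}{\partial u_{rk}}+\xi_{rj}\frac{\partial}{\partial\xi_{rk}}\Big),\qquad \theta_j(g)=\sum_r g(z_r)\,\xi_{rj}.
\]
This action supercommutes with the operators
\[
d_r=\sum_j\xi_{rj}\frac{\partial}{\partial u_{rj}}\quad(r\le n),\qquad P_r=\sum_j u_{r+1,j}\frac{\partial}{\partial u_{rj}}\quad(r<n).
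\]

\begin{defn}
Let $\Omega_\la\subset\Omega$ be the part of degree $\la_r$ in $u_{r1},\dots,u_{rn}$ for each $r$.
Define $M(\la;z)$ to be the quotient of $\Omega_\la$ by its intersection with $\sum_r d_r\Omega+\sum_rP_r\Omega$.
\end{defn}

The underlying $\gl_n$-module does not depend on $z$.
It is graded by the degree in the odd variables of each row.
Its part of degree zero is the usual presentation of $V(\la)$.

\begin{exa}
For $\la=(1)$, the operator $d_1$ identifies $M(\la;z)$ with the ideal of elements of positive degree in $\Lambda[\xi_1,\dots,\xi_n]$.
The element $\theta_j(g)$ multiplies by $g(z_1)\xi_j$, up to sign.
This module has a monomial basis indexed by $\bS$.
\end{exa}

\subsection{Crystal bases}

Let $A\subset\K$ be the ring of functions without a pole at $q=0$.
A \emph{lattice} $L$ in $M$ is the $A$-span of a homogeneous basis.
A \emph{lift} of an element of $L/qL$ is a preimage in $L$.
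For a subspace $W\subseteq M$, let $\overline W$ be the image of $W\cap L$ in $L/qL$.
Then $\dim_\Q\overline W=\dim_\K W$.

\begin{defn}
\label{D: crystal basis}
A \emph{crystal basis} of $M$ is a pair $(L,\B)$, where $L$ is a lattice and $\B$ is a homogeneous basis of $L/qL$.
We require a square root crystal structure on $\B$, with the given weights, that has the following property.
If $f_i'(b)=b'\ne\mathbf 0$ and $l=\ve_i(b)$, then there are $y\in M$, $c\in\K^\times$ and lifts $\tilde b,\tilde b'$ of $b,b'$ with
\begin{equation}
\label{E: edge}
r_{i,l}\,y\equiv\tilde b\pmod{I_{i,l+1}M},\qquad r_{i,l+1}\,y\equiv c\,\tilde b'\pmod{I_{i,l+2}M}.
\end{equation}
\end{defn}

By projecting, we may always take $y$ and the lifts to be homogeneous.
If $r_{i,l}$ is replaced by $F_i^l$, then~\eqref{E: edge} becomes a property of Kashiwara's crystal bases.
The next lemma shows that the crystal structure is not an extra choice.

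\begin{lemma}
\label{L: levels}
Let $(L,\B)$ be a crystal basis of $M$.
\begin{enumerate}
\item The space $\overline{I_{i,l}M}$ is spanned by the $b\in\B$ with $\ve_i(b)\ge l$.
\item The operators $f_i'$ are determined by $M$, $L$ and the basis $\B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Fix $i$.
For each edge $b\to b'$ with $\ve(b)$ even, use the lifts in~\eqref{E: edge}.
The remaining elements are the last elements of strings, and each has a lift in $I_{\ve(b)}M$.
Let $J_l$ be the span of the chosen lifts $\tilde b$ with $\ve(b)\ge l$.
Then $J_l\subseteq I_lM$, and it suffices to prove equality.

The operator $(f')^2$ on the span of $\B$ is a sum of Jordan blocks whose $h$-values are symmetric about $0$.
So is $F$ on $M$, by $\mathfrak{sl}_2$-theory.
The two spaces have the same character, so the Jordan types agree.
The image of $(f')^{2j}$ is spanned by the $b$ with $\ve(b)\ge2j$. Therefore $I_{2j}M=F^jM=J_{2j}$.

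It remains to show that $\eta\tilde b\in J_{2j+1}$ whenever $\ve(b)\ge2j$.
If $\ve(b)>2j$, then $\eta\tilde b\in I_{2j+2}M$.
If $\ve(b)=2j$ and $f'(b)\ne\mathbf 0$, use~\eqref{E: edge}.
Otherwise $h(b)=-j$, so $\eta\tilde b$ is a vector of $J_{2j}$ with $h=-j-1$.
It lies in $J_{2j+2}$ because $\ve\ge-2h$ on $\B$.

(2) By (1), $\ve$ and $\varphi$ are determined.
For $l\le2h(\gamma)$, the operator $r_l$ maps $(M/I_1M)_\gamma$ onto a weight space of $I_lM/I_{l+1}M$.
This map is bijective by (1).
So for $l<2h(\gamma)$ we get an isomorphism $\psi=r_{l+1}r_l^{-1}$ between two such weight spaces, each with a lattice induced by $L$.
By~\eqref{E: edge}, $\psi$ sends a lift of each $b$ to $c_b$ times a lift of $f'(b)$.

Suppose that $f''$ is a second crystal structure, with its own lifts and scalars $c_b'$.
Apply $\psi$ to the second lift of $b$, and expand in the first lifts.
The coefficient at $f'(b)$ has the same $q$-adic order as $c_b$, since the two lifts of $b$ agree modulo $q$.
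This order is also at least that of $c_b'$, with equality only if $f''(b)=f'(b)$.
By symmetry $c_b$ and $c_b'$ have the same order. Hence $f''(b)=f'(b)$.
\end{proof}

We can now state our main results.
A statement holds for \emph{rapidly increasing} integers $s_1<s_2<\cdots$ if it holds whenever each $s_r$ exceeds a bound depending on $s_1,\dots,s_{r-1}$ and on the partitions involved.

\begin{thm}
\label{T: Main}
Let $\la^1,\dots,\la^p$ be partitions, and let $s_1<\dots<s_{pn}$ be rapidly increasing.
Split $(q^{-2s_1},\dots,q^{-2s_{pn}})$ into consecutive $n$-tuples $z^1,\dots,z^p$.
Then
\[
M=M(\la^p;z^p)\otimes\dots\otimes M(\la^1;z^1)
\]
has a crystal basis $(L,\B)$ with $\B\cong\SVT_n(\la^p)\otimes\dots\otimes\SVT_n(\la^1)$.
\end{thm}

Taking every $\la^a=(1)$ gives the crystal $\bS^{\otimes p}$.
The lifts in Definition~\ref{D: crystal basis} may depend on $i$.
Our second theorem says that one family of lifts is compatible with all the filtrations.

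\begin{thm}
\label{T: Global}
In Theorem~\ref{T: Main}, there are homogeneous lifts $\hat b$ of the elements $b\in\B$ such that, for all $i$ and $l$,
\[
I_{i,l}M=\mathrm{span}\{\hat b:\ve_i(b)\ge l\}.
\]
\end{thm}

The definition of $M(\la;z)$ also makes sense over $\C$, and there we obtain a statement with no $q$ in it.

\begin{cor}
\label{C: PRV}
Let $M=M(\la;z)$, with $z$ in a suitable nonempty Zariski open subset of $\C^n$.
For all partitions $\mu$ and $\nu$, with $m_i=\mu_i-\mu_{i+1}$,
\[
c^\nu_{\la\mu}=\dim\Big(M\Big/\sum_{i=1}^{n-1}\big(F_i^{m_i+1}M+\eta_iF_i^{m_i}M\big)\Big)_{\nu-\mu}.
\]
\end{cor}

\begin{rem}
The reduction modulo $q$ cannot be dropped from Definition~\ref{D: crystal basis}.
Take $n=4$, $\la=(1,1)$ and distinct nonzero $z_1,z_2$.
The part of $M(\la;z)$ of odd degree one is $\Lambda^3\K^4\otimes\K^2$. Write $e_{abc}$ for the basis of $\Lambda^3\K^4$.
Suppose that a single basis of the module satisfied~\eqref{E: edge} for Yu's crystal.
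The tableau with rows $\{1\},\{2,3\}$ would be represented by a multiple of $e_{123}\otimes(z_1^2,z_2^2)$, which spans that weight space of $I_{2,1}M$.
Likewise the tableau with rows $\{1\},\{3,4\}$ would give $e_{134}\otimes(z_1^3,z_2^3)$.
But $(f_2')^2(f_3')^2$ carries the first tableau to the second, and $F_2F_3$ does not carry the first line to the second.
\end{rem}

\section{Crystal bases on set-valued tableaux}
\label{S: Crystal}

\subsection{Tensor products}

Let $\hgt(\gamma)=\sum_j(2j-1)\gamma_j$.
For $s\in\Z$, let $M[s]$ be the twist of $M$ by the automorphism $t\mapsto q^{-2s}t$ of $\g$.
Give it the lattice $L[s]=\bigoplus_\gamma q^{-s\,\hgt(\gamma)}L_\gamma$.
The operator $F_i$ raises $\hgt$ by $2$, and $\eta_i$ raises it by $2i+1$.
So rescaling the weight spaces identifies $(M[s],L[s])$ with $(M,L)$, with the operators
\begin{equation}
\label{E: shift}
q^{2s}F_i\qquad\text{and}\qquad q^s\eta_i
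\end{equation}
in place of $F_i$ and $\eta_i$.
In particular, $(L[s],\B)$ is a crystal basis if $(L,\B)$ is one.

\begin{thm}
\label{T: tensor}
Let $(L,\B)$ and $(L',\B')$ be crystal bases of $M$ and $N$.
For all large $s$, the pair $(L[s]\otimes L',\B\otimes\B')$ is a crystal basis of $M[s]\otimes N$, with the crystal structure~\eqref{E: tensor}.
\end{thm}

\begin{exa}
Let $n=2$.
Let $M=N$ have basis $v_1,v_{12},v_2$ with $\eta v_1=v_{12}$ and $Fv_1=v_2$, and put $\sigma=q^s$.
In $M[s]\otimes N$,
\[
\eta(v_1\otimes v_1)=v_1\otimes v_{12}+\sigma\,v_{12}\otimes v_1,\qquad
\eta F(v_1\otimes v_1)=\sigma\,v_{12}\otimes v_2+\sigma^2\,v_2\otimes v_{12}.
\]
The second equation gives $F(v_{12}\otimes v_1)=v_{12}\otimes v_2\equiv-\sigma\,v_2\otimes v_{12}$ modulo $I_3$.
This explains Yu's rule $(f')^2(\{1,2\}\otimes\{1\})=\{2\}\otimes\{1,2\}$, which changes both boxes.
\end{exa}

Fix $i$.
We first replace $M$ by a free module.
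Let $U=\K[X]\otimes\Lambda[Y]\otimes N$, with $X$ even and $Y$ odd.
Let $F$ and $\eta$ act on $U$ as $X+F_N$ and $Y+\eta_N$, and define $I_lU$ as before.
Put $\rho_{2a}=X^a$ and $\rho_{2a+1}=YX^a$.
An element of $U$ \emph{starts with} $\rho_k\otimes v$ if it lies in $\rho_k\otimes v+\sum_{k'>k}\rho_{k'}\otimes N$.
We write $N[X]$ for the $F$-stable subspace $\K[X]\otimes N$.

\begin{lemma}
\label{L: free}
Let $v\in N$ be a weight vector, let $a\ge0$, and suppose that $j=a-h(v)\ge0$.
\begin{enumerate}
\item Some element of $F^jN[X]$ starts with $X^a\otimes v$.
\item There is $y\in U$ with the following property. For $e=0,1,2$, the vector $r_{2j+e}\,y$ is congruent modulo $I_{2j+e+1}U$ to an element that starts with a nonzero multiple of $\rho_{2a+e}\otimes v$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We may assume that $v$ lies in a Jordan block $\K[Z]/(Z^{\kappa+1})$ of $F_N=Z$, and that $v=Z^b$.
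Then $h(v)=\kappa-2b$, so $j=a+2b-\kappa$.
Consider the monomials $X^{a+b-k}Z^k$ with $0\le k\le b$ or $\kappa<k\le a+b$.
There are at least $(b+1)+(a+b-\kappa)=j+1$ of them.
Choose $j+1$, including $X^aZ^b$.

A combination of these with coefficients $c_k$ is divisible by $(X+Z)^j$ if and only if $\sum_k(-1)^kc_kk^e=0$ for $0\le e<j$.
By Vandermonde's determinant, there is a solution with every $c_k\ne0$.
The terms with $k>\kappa$ vanish in $N[X]$, and those with $k<b$ have $X$-degree above $a$. This proves (1).

(2) By (1), choose $y\in N[X]$ such that $F^{j+1}y$ starts with $X^{a+1}\otimes v$.
This is the case $e=2$.
Differentiate with respect to $X$:
\[
y_0=\partial_X(F^{j+1}y)=(j+1)F^jy+F^{j+1}\partial_Xy.
\]
Then $y_0$ starts with $(a+1)X^a\otimes v$, and $y_0\equiv(j+1)r_{2j}y$ modulo $I_{2j+2}U$.
This is the case $e=0$.

Next, $(j+1)r_{2j+1}y\equiv\eta y_0=Yy_0+\eta_Ny_0$ modulo $I_{2j+2}U$.
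The element $\eta_Ny_0\in N[X]$ starts with $(a+1)X^a\otimes\eta_Nv$, and $h(\eta_Nv)=h(v)-1$.
By (1), we can cancel this term with an element of $F^{j+1}N[X]\subseteq I_{2j+2}U$.
What remains starts with $(a+1)YX^a\otimes v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T: tensor}]
Let $\sigma$ be an indeterminate.
On $W=(M\otimes N)[\sigma^{\pm1}]$, let $F=\sigma^2F\otimes1+1\otimes F$ and $\eta=\sigma\eta\otimes1+1\otimes\eta$.
By~\eqref{E: shift}, setting $\sigma=q^s$ gives $M[s]\otimes N$ with the lattice $L\otimes L'$.
Write $O(\sigma)$ for an unspecified element of $\sigma(M\otimes N)[\sigma]$.
For homogeneous $m\in M$, the map
\[
\Phi_m:U\to W,\qquad \rho_k\otimes v\mapsto(-1)^{|m||v|}\sigma^k\,r_km\otimes v
\]
commutes with $F$ and $\eta$. Here $|\cdot|$ is the parity.
We have two facts about homogeneous $m\in M$ and $v\in N$.
\begin{enumerate}
\item[(a)] If $v\in I_lN$, then $I_lW$ contains an element $m\otimes v+O(\sigma)$.
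\item[(b)] If $m\in I_kM$ and $l=k-2h(v)\ge0$, then $I_lW$ contains an element $m\otimes v+O(\sigma)$.
\end{enumerate}
Fact (a) follows from $r_k(m\otimes v')=\pm m\otimes r_kv'+O(\sigma)$.
For (b), we may assume that $m=r_km'$.
Lemma~\ref{L: free}(2) gives an element of $I_lU$ that starts with $\rho_k\otimes v$. Apply $\pm\sigma^{-k}\Phi_{m'}$ to it.

Now consider an edge that leaves $b\otimes c$, and let $l=\ve(b\otimes c)$.
We verify~\eqref{E: edge} in $W$, up to terms $O(\sigma)$.

\emph{Case 1: $\ve(b)<\varphi(c)$.}
Then $l=\ve(c)$.
Let $y,\tilde c,\tilde c'$ be as in~\eqref{E: edge} for the edge $c\to f'(c)$, and let $\tilde b$ be a homogeneous lift of $b$.
By (a),
\[
r_l(\tilde b\otimes y)=\pm\tilde b\otimes r_ly+O(\sigma)\equiv\pm\tilde b\otimes\tilde c+O(\sigma)\pmod{I_{l+1}W}.
\]
In the same way, $r_{l+1}(\tilde b\otimes y)$ is congruent modulo $I_{l+2}W$ to a nonzero multiple of $\tilde b\otimes\tilde c'+O(\sigma)$.

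\emph{Case 2: $\ve(b)\ge\varphi(c)$.}
Let $k=\ve(b)$, so that $l=k-2h(c)$.
Let $m,\tilde b,\tilde b'$ be as in~\eqref{E: edge} for the edge $b\to f'(b)$, with $m$ in the role of $y$.
Let $v$ be a homogeneous lift of $c$.
Take $y$ from Lemma~\ref{L: free}(2) with $a=\lfloor k/2\rfloor$.
For a suitable nonzero multiple $y'$ of $\sigma^{-k}\Phi_m(y)$ and some $c_1\in\K^\times$,
\begin{align*}
r_ly'&\equiv r_km\otimes v+O(\sigma)&&\pmod{I_{l+1}W},\\
r_{l+1}y'&\equiv c_1\sigma\,\big(r_{k+1}m\otimes v+O(\sigma)\big)&&\pmod{I_{l+2}W}.
\end{align*}
By (b), we may replace $r_km$ by $\tilde b$, and $r_{k+1}m$ by a nonzero multiple of $\tilde b'$.

There are finitely many indices $i$ and edges, so finitely many terms $O(\sigma)$ occur.
For $\sigma=q^s$ with $s$ large, they all lie in $q(L\otimes L')$.
\end{proof}

\subsection{One row}

In this subsection we use a single row of variables $u_j,\xi_j$, with $z=1$.
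Let $\Omega_a$ be the part of $u$-degree $a$, and let $R(a)=\Omega_a/d\,\Omega_{a+1}$.
The Poincar\'e lemma gives an exact sequence of modules, up to a parity shift,
\begin{equation}
\label{E: de Rham}
0\to R(a+1)\to\Omega_a\to R(a)\to0.
\end{equation}

Give $\Omega$ the bilinear form for which multiplication by each variable is adjoint to differentiation, and $1$ has norm $1$.
Then $R(a)^*$ is the kernel in $\Omega_a$ of the odd derivation $d^*=\sum_ju_j\,\partial/\partial\xi_j$.
Let $\xi_S$ be the product of the $\xi_j$ for $j\in S$, in increasing order.
For $T=(S_1,\dots,S_a)\in\SVT_n((a))$, define
\[
w_T=d^*(\xi_{S_1})\cdots d^*(\xi_{S_a}).
\]

Put $\zeta_j=\xi_j/u_j$, so that $d^*\zeta_j=1$.
Let $\gamma$ be a weight with support $j_1<\dots<j_k$.
The kernel of $d^*$ in weight $\gamma$ is
\[
u^\gamma\,\Lambda[\zeta_{j_1}-\zeta_{j_2},\dots,\zeta_{j_{k-1}}-\zeta_{j_k}].
\]
A one-row tableau $T$ of weight $\gamma$ amounts to a free choice of which consecutive pairs $(j,j')$ in the support share a box. Moreover,
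\begin{equation}
\label{E: differences}
w_T=\pm u^\gamma\prod(\zeta_j-\zeta_{j'}),
\end{equation}
with the product taken over these pairs.
So the $w_T$ form a basis of $R(a)^*$.
Let $\{v_T\}$ be the dual basis of $R(a)$.

\begin{prop}
\label{P: row}
The basis $\{v_T\}$ and its $A$-span form a crystal basis of $R(a)$, with crystal $\SVT_n((a))$.
\end{prop}
\begin{proof}
Fix $i$.
The adjoints of $F$ and $\eta$ are the derivations $E=E_{i,i+1}$ and $\partial=\partial/\partial\xi_{i+1}$.
They supercommute with $d^*$ and with each other.

Suppose that $T$ has $k$ boxes that contain $i+1$ but not $i$.
Then $l=\ve(T)$ is $2k+1$ if some box contains both $i$ and $i+1$, and $2k$ otherwise.
The source $T_0$ of the string of $T$ is obtained by replacing each nonempty intersection of a box with $\{i,i+1\}$ by $\{i\}$.

The derivation $E$ changes $i+1$ to $i$ in each of those $k$ factors of $w_T$, kills the result, and kills the other factors.
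So $E^{k+1}w_T=0$, and $E^kw_T$ is $\pm k!$ times the product with all $k$ changes made.
At most one box of this product still contains $i+1$. The derivation $\partial$ deletes that entry, or gives $0$ if there is none.
Thus $r_l^*w_T$ is a nonzero multiple of $w_{T_0}$, and $r_{l'}^*w_T=0$ for $l'>l$.

Dually, $r_lv_{T_0}$ is a nonzero multiple of $v_T$ plus a combination of $v_{T'}$ with $\ve(T')>l$.
By downward induction, $v_T\in I_{\ve(T)}R(a)$ for all $T$.
So~\eqref{E: edge} holds with $y$ a multiple of $v_{T_0}$.
\end{proof}

\subsection{Standard monomials}

We return to $n$ rows.
For a row filling $T$ of $\la$, let $w_T$ be the product of the elements attached to its rows, using the variables of row $r$ for the $r^{th}$ row.
These products form a basis of the joint kernel of the $d_r^*$ in $\Omega_\la$.
The dual of $M(\la;z)$ is the subspace
\[
\cA_\la=\{g\in\Omega_\la: d_r^*g=0\text{ and }P_r^*g=0\text{ for all }r\},
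\]
where $P_r^*=\sum_ju_{rj}\,\partial/\partial u_{r+1,j}$.
It is defined over $\Q$, and in this subsection we work over $\Q$.
Since $d_r^*$ and $P_r^*$ are derivations, $\cA_\la\cA_\mu\subseteq\cA_{\la+\mu}$.

Fix $s_1<\dots<s_n$, and give $u_{rj}$ and $\xi_{rj}$ the degree $\omega=(2j-1)s_r$.
Each $w_T$ is $\omega$-homogeneous, of some degree $\omega(T)$.
Let $\ini(g)$ be the sum of the terms of $g$ with the largest $\omega$.

\begin{prop}
\label{P: SMT}
The space $\cA_\la$ has a basis $\{a_T:T\in\SVT_n(\la)\}$ with $\ini(a_T)=w_T$.
Each $a_T$ has the same weight as $w_T$, and the same degree in the odd variables of each row.
\end{prop}
\begin{proof}
First let $T$ be a single column $S_1,\dots,S_k$, and let $J$ be the union of its boxes.
Let $\Theta$ be the coefficient of $\prod_r\tau_r^{|S_r|}$ in $\prod_{j\in J}\xi_j(\tau)$, where $\xi_j(\tau)=\sum_{r\le k}\tau_r\xi_{rj}$.
Set $a_T=d_1^*\cdots d_k^*\,\Theta$.
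The $d_r^*$ anticommute and square to zero, so they all kill $a_T$.
Since $d_r^*\xi_j(\tau)=\tau_ru_{rj}$ for $r\le k$, we have
\[
d_1^*\cdots d_k^*\prod_{j\in J}\xi_j(\tau)=\tau_1\cdots\tau_k\sum_{I\subseteq J,\ |I|=k}\pm\det(u_{rj})_{r\le k,\,j\in I}\prod_{j\in J\setminus I}\xi_j(\tau).
\]
These minors are killed by every $P_r^*$. Hence $a_T\in\cA_{(1^k)}$.

By the rearrangement inequality, $\ini(\Theta)=\pm\prod_r\xi_{r,S_r}$.
The $d_r^*$ preserve $\omega$, so $\ini(a_T)=\pm w_T$.
For general $T$, multiply the elements attached to its columns and adjust the sign.
The $w_T$ are independent, so the $a_T$ are too.

To see that they span, take a nonzero $g\in\cA_\la$.
Then $\ini(g)$ is killed by every $d_r^*$, so it is a combination of the $w_T$ for row fillings $T$.
It suffices to show that only set-valued tableaux occur.

The coefficient in $g$ of a monomial in the $\xi$'s is a polynomial in the $u$'s that is killed by every $P_r^*$.
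Such polynomials have a basis of standard products of top-justified minors, one for each semistandard tableau $Q$ of shape $\la$~\cite[Ch.~14]{MiSt}.
The initial form of such a product is the monomial $\prod_{r,c}u_{r,Q(r,c)}$.
So every monomial of $\ini(g)$ has $D_{rj}\le0$ for all $r$ and $j$, where
\[
D_{rj}=(\text{degree in }u_{r+1,1},\dots,u_{r+1,j})-(\text{degree in }u_{r1},\dots,u_{r,j-1}).
\]

Fix $r$ and $j$.
In~\eqref{E: differences}, at most one difference in each of rows $r$ and $r+1$ fails to be $D_{rj}$-homogeneous.
Taking its top part replaces it by one of its two terms. This keeps the linear forms of that row independent.
So the top parts of the $w_T$ with respect to $D_{rj}$ are linearly independent.
It follows that each $w_T$ occurring in $\ini(g)$ has top degree at most $0$.
That top degree is
\[
\#\{\text{boxes $S$ in row }r+1:\min S\le j\}-\#\{\text{boxes $S$ in row }r:\max S<j\}.
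\]
If a box $S'$ of row $r+1$ lies under a box $S$ with $\max S\ge\min S'$, this number is positive for $j=\min S'$.
Therefore $T\in\SVT_n(\la)$.
\end{proof}

In particular, $M(\la;z)$ has character $G_\la$.

\subsection{Proof of Theorem~\ref{T: Main}}
\label{SS: proof}

Let $m=pn$, and let $a_1,\dots,a_m$ list the parts of $\la^1,\dots,\la^p$ in order, including zeros.
If we divide only by the images of the $d_r$, we obtain
\[
\widetilde M=R(a_m)[s_m]\otimes\dots\otimes R(a_1)[s_1].
\]
So $M=\widetilde M/N$ for a submodule $N$.
By Proposition~\ref{P: row} and Theorem~\ref{T: tensor}, $\widetilde M$ has a crystal basis with crystal
\[
\widetilde\B=\SVT_n((a_m))\otimes\dots\otimes\SVT_n((a_1)).
\]
Its lattice is spanned by the vectors $q^{-\omega(T)}v_T$. Here $T$ runs over $p$-tuples of row fillings, and $\omega$ is summed over all $m$ rows.
The dual lattice is spanned by the $q^{\omega(T)}w_T$.

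Let $\B\subseteq\widetilde\B$ be the set of $p$-tuples of set-valued tableaux.
By Proposition~\ref{P: SMT}, the annihilator of $N$ has a basis of products $a_T$ with $T\in\B$.
The vector $q^{\omega(T)}a_T$ lies in the dual lattice and is congruent to $q^{\omega(T)}w_T$ modulo $q$.
Therefore $\overline N$ is spanned by $\widetilde\B\setminus\B$.

Let $L$ be the image of the lattice in $M$. Then $\B$ is a basis of $L/qL$.
By Lemma~\ref{L: rows}, $\B$ is a full subcrystal of $\widetilde\B$, and it is the stated tensor product of Yu's crystals.
The congruences~\eqref{E: edge} for its edges pass from $\widetilde M$ to $M$.
\qed

\section{Global lifts and Littlewood--Richardson coefficients}
\label{S: Global}

Fix positive integers $k=(k_1,\dots,k_{n-1})$.
For a module $X$, put
\[
X^k=\sum_iI_{i,k_i}X.
\]
Call an element $b$ of a square root crystal \emph{admissible} if $\ve_i(b)<k_i$ for all $i$.
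If $X$ has a crystal basis, then $\overline{X^k}$ contains every inadmissible element, by Lemma~\ref{L: levels}. Hence
\begin{equation}
\label{E: upper}
\dim(X/X^k)_\gamma\le\#\{\text{admissible elements of weight }\gamma\}.
\end{equation}
The goal of this section is to prove equality for our modules.

Let $O=\{i:k_i\text{ is odd}\}$.
Choose a partition $\mu$ with
\[
k_i=\begin{cases}2h_i(\mu)+1&\text{if }i\in O,\\2h_i(\mu)+2&\text{if }i\notin O.\end{cases}
\]
If $b$ is admissible, then $-2h_i(b)\le\ve_i(b)\le2h_i(\mu)+1$. So $\mu+\wt(b)$ is weakly decreasing.

\subsection{Counting admissible elements}

When $O=[n-1]$, the next lemma follows from the theorem of~\cite{MTY}, and it contains Buch's rule~\cite{B}.
We need all $O$. Our proof is a cancellation argument in the spirit of~\cite{IS}.

\begin{lemma}
\label{L: count}
If $\B$ is a full subcrystal of a tensor power of $\bS$, then
\[
\ch(\B)\,G^O_\mu=\sum_{b\ \mathrm{admissible}}G^O_{\mu+\wt(b)}.
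\]
\end{lemma}
\begin{proof}
Since $\ch(\B)$ is symmetric, the left side is $\sum_{b\in\B}G^O_{\mu+\wt(b)}$.
We show that the inadmissible terms cancel.

Write an inadmissible element as $y\otimes v$, where $v$ is its longest admissible final segment.
Let $S$ be the last factor of $y$, and let $i$ be the largest index with $\ve_i(S\otimes v)\ge k_i$.
Put $\kappa=k_i+2h_i(v)$.
By~\eqref{E: epsilon},
\[
0\le\varphi_i(v)<\kappa\le\ve_i(S)\le2.
\]
So $\kappa=1$ if $i\in O$ and $\kappa=2$ if $i\notin O$. In both cases $h_i(\mu+\wt(v))=0$.

Let $y_0,y_1,\dots$ be the double $i$-string of $y$.
By~\eqref{E: tensor}, along this string $f_i'$ acts for a while on the last factor, and afterwards only on the other factors.
So the last factor of $y_l$ has $\ve_i\ge\kappa$ exactly when $l\ge\kappa$.
The elements $y_l\otimes v$ with $l\ge\kappa$ lie in $\B$, because $\kappa>\varphi_i(v)$ makes them consecutive in one string.
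Their factors in the position of $S$ all contain $i+1$, and differ at most in whether they contain $i$.
Hence they all produce the same $v$ and the same $i$.
These sets therefore partition the inadmissible elements.

We have $\Pi_O=(1+\beta x_{i+1})\Pi'$, where $\Pi'$ is symmetric in $x_i,x_{i+1}$, and $\beta$ is $1$ for $i\in O$ and $0$ otherwise.
The map $g\mapsto\sum_ww(g/\Delta)$ factors through $\pi_i$.
So it suffices to check that
\[
\pi_i\Big((1+\beta x_{i+1})\sum_{l\ge\kappa}x^{\wt(y_l)}\Big)=0.
\]
Let $\Sigma=\sum_{l\ge0}x^{\wt(y_l)}$. It is symmetric in $x_i,x_{i+1}$, so $\pi_i((1+\beta x_{i+1})\Sigma)=\Sigma$.
In both cases, $(1+\beta x_{i+1})\sum_{l<\kappa}x^{\wt(y_l)}=(1+x_{i+1})x^{\wt(y_0)}$.
By~\eqref{E: string}, $\pi_i$ sends this to $\Sigma$ as well.
\end{proof}

\begin{lemma}
\label{L: orthogonal}
Expand $1/\Pi_O$ as a power series in $x$.
For partitions $\la$ and $\nu$, the coefficient of $x^\nu$ in $G^O_\la\Delta/\Pi_O$ is $\delta_{\la\nu}$.
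\end{lemma}
\begin{proof}
Let $o_j=\#\{a\in O:a<j\}$.
The term of $G^O_\la\Delta/\Pi_O$ indexed by $w$ is
\[
\pm\prod_jx_j^{\la_r-r+j}(1+x_j)^{o_r-o_j},\qquad\text{where }r=w^{-1}(j).
\]
The identity gives $x^\la$.
For any other $w$, let $j$ be the smallest index that it moves. Then $w^{-1}(j)>j$ and $w(j)>j$.
For $r>j$ we have $0\le o_r-o_j\le r-j$.
So in every monomial of this term, the exponent of $x_j$ is at most $\la_j$, while that of $x_{w(j)}$ exceeds $\la_j$.
Such an exponent vector is not a partition.
\end{proof}

\subsection{Free modules}

Keep the notation of \S\ref{SS: proof}, and let
\[
H=\Omega_{a_m}[s_m]\otimes\dots\otimes\Omega_{a_1}[s_1].
\]

\begin{prop}
\label{P: lower}
For every partition $\nu$, the dimension of $(H/H^k)_{\nu-\mu}$ is at least the coefficient of $x^\nu$ in $\ch(H)\,G^O_\mu\,\Delta/\Pi_O$.
\end{prop}
\begin{proof}
Let $\g_O\subset\g$ be spanned by $\gl_n$ and the $\theta_j(t^a)$ with $a\in O$.
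Let $\mathfrak n\subset\g_O$ be spanned by the $E_{jl}$ with $j>l$ and the $\theta_j(t^a)$ with $j>a$.

The numbers $z_r=q^{-2s_r}$ are distinct and nonzero, and $m\ge n$.
So the vectors $(z_1^a,\dots,z_m^a)$ with $a\in O$ are independent.
Hence, as a $\g_O$-module, $H$ is induced from a $\gl_n$-module $H_0$, and
\[
\ch(H)=\ch(H_0)\prod_j(1+x_j)^{|O|}.
\]
We will construct functionals on $H/H^k$ from two auxiliary $\g_O$-modules.

Let $C$ be the quotient of the vector space $M(\mu;z)$ by the multiples of the $\xi_{rj}$ with $r\notin O$.
Let $\theta_j(t^a)$ act on $C$ as multiplication by $\xi_{aj}$.
By Proposition~\ref{P: SMT} and~\eqref{E: refined}, $\ch(C)=G^O_\mu$.
The module $C$ is generated by the highest weight vector $v$ of $V(\mu)\subseteq C$.

We claim that $\theta_j(t^a)v=0$ for $j\le a$.
Indeed, consider a tableau in $\SVT_n(\mu)$ with exactly one extra entry, lying in row $a\ge j$.
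It has at most $\mu_1+\dots+\mu_j$ entries that are at most $j$, so its weight is not $\mu+\be_j$.
The claim now follows from Proposition~\ref{P: SMT}.

By the claim and the Poincar\'e--Birkhoff--Witt theorem, $v$ generates $C$ under $\mathfrak n$.
With $c=h_i(\mu)$ we have $F_i^{c+1}v=0$.
For $i\in O$, applying $\theta_i(t^i)$ to this equation gives $\eta_iF_i^cv=0$.

For the second module, take $b\ge\nu_1$.
Repeat the construction with the partition $(b-\nu_n,\dots,b-\nu_1)$ and the rows $\{n-a:a\in O\}$, and let $\theta_j(t^a)$ act as $\xi_{n-a,j}$.
Tensor with $\det^{-b}$, and call the result $D$.
Let $v'$ be the image of its highest weight vector under the longest element of $S_n$.
Then $v'$ has weight $-\nu$, generates $D$, and is killed by $\mathfrak n$. Also,
\[
\ch(D)=\sum_{w\in S_n}w\bigg(\frac{x^{-\nu}\prod_{a\in O}\prod_{j\le a}(1+x_j)}{\prod_{i<j}(1-x_i/x_j)}\bigg).
\]

Applying $\mathfrak n$ to $v\otimes v'$ produces $C\otimes v'$, so $v\otimes v'$ generates $C\otimes D$.
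It is killed by $F_i^{h_i(\mu)+1}$ for all $i$, and by $\eta_iF_i^{h_i(\mu)}$ for $i\in O$.
Evaluation at $v\otimes v'$ is therefore an injection
\[
\mathrm{Hom}_{\g_O}(C\otimes D,H^*)\hookrightarrow\big((H/H^k)_{\nu-\mu}\big)^*,
\]
where we allow maps of either parity.
By Frobenius reciprocity, the left side has dimension $\dim(H_0\otimes C\otimes D)^{\gl_n}$.
By Weyl's formula, this is the constant term of
\[
\ch(H_0)\,G^O_\mu\,x^{-\nu}\Delta\prod_{a\in O}\prod_{j\le a}(1+x_j)=x^{-\nu}\,\ch(H)\,G^O_\mu\,\Delta/\Pi_O.\qedhere
\]
\end{proof}

\subsection{Proofs of Theorem~\ref{T: Global} and Corollary~\ref{C: PRV}}

\begin{prop}
\label{P: equality}
For the module $M$ of Theorem~\ref{T: Main}, equality holds in~\eqref{E: upper} for all $k$ and $\gamma$.
\end{prop}
\begin{proof}
By~\eqref{E: de Rham}, $H$ has a filtration whose quotients are, up to parity,
\[
\widetilde M_\delta=R(a_m+\delta_m)[s_m]\otimes\dots\otimes R(a_1+\delta_1)[s_1],\qquad\delta\in\{0,1\}^m.
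\]
Since $s$ is rapidly increasing, each $\widetilde M_\delta$ has a crystal basis, and its crystal is a tensor product of one-row crystals.
Let $n_\delta(\gamma)$ be the number of its admissible elements of weight $\gamma$.
The functor $X\mapsto X/X^k$ is right exact, so
\[
\dim(H/H^k)_\gamma\le\sum_\delta\dim(\widetilde M_\delta/\widetilde M_\delta^k)_\gamma\le\sum_\delta n_\delta(\gamma).
\]
If $\mu+\gamma$ is not a partition, the right side is $0$.
If it is a partition, then Proposition~\ref{P: lower} and Lemmas~\ref{L: count} and~\ref{L: orthogonal} show that the left side is at least the right side.
So equality holds in~\eqref{E: upper} for every $\widetilde M_\delta$, and in particular for $\widetilde M=\widetilde M_0$.

It remains to pass to $M=\widetilde M/N$.
Let $\B'=\widetilde\B\setminus\B$, which is a basis of $\overline N$.
Apply Lemma~\ref{L: levels} to $\widetilde M$ and to $M$.
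It shows that $N\cap I_{i,l}\widetilde M$ has dimension $\#\{b\in\B':\ve_i(b)\ge l\}$.
The reduction of this space lies in the span of these elements, so it equals that span.

Hence $\dim(N\cap\widetilde M^k)$ is at least the number of inadmissible elements of $\B'$.
We already know that $\dim\widetilde M^k$ is the number of inadmissible elements of $\widetilde\B$.
So $\dim M^k=\dim\widetilde M^k-\dim(N\cap\widetilde M^k)$ is at most the number of inadmissible elements of $\B$.
This forces equality in~\eqref{E: upper} in every weight.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T: Global}]
Let $b\in\B$, and take $k_i=\ve_i(b)+1$ for all $i$.
By Proposition~\ref{P: equality}, $\overline{M^k}$ is spanned by the inadmissible elements, and $b$ is not one of them.
So the dual lattice contains a homogeneous functional $g_b$ that kills $M^k$ and reduces to the dual basis vector of $b$.
The $g_b$ form a basis of the dual lattice.
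Let $\{\hat b\}$ be the dual basis of $L$; it lifts $\B$.

The functional $g_b$ kills $I_{i,l}M$ whenever $\ve_i(b)<l$.
Thus $I_{i,l}M$ lies in the span of the $\hat b$ with $\ve_i(b)\ge l$.
The dimensions agree by Lemma~\ref{L: levels}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C: PRV}]
Take $k_i=2m_i+1$, so that $O=[n-1]$ and $M/M^k$ is the quotient in the statement.
By Lemma~\ref{L: count}, $c^\nu_{\la\mu}$ is the number of admissible elements of $\SVT_n(\la)$ of weight $\nu-\mu$.
So Proposition~\ref{P: equality} gives the formula over $\K$, for $z_r=q^{-2s_r}$ with $s$ rapidly increasing.

Each weight space of $M^k$ is the image of a matrix with entries in $\Q[z_1,\dots,z_n]$.
Only finitely many such matrices are needed, because $I_{i,l}M=0$ for large $l$.
A nonzero polynomial in $\Q[z_1,\dots,z_n]$ does not vanish at $z_r=q^{-2s_r}$ when $s$ is rapidly increasing.
So the ranks that we have computed are the generic ranks. They are attained on a nonempty Zariski open subset of $\C^n$.
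\end{proof}

\section{Future directions}
\label{S: Future}

We close with three questions that our results leave open.

\subsection{Demazure submodules}

Yu~\cite{Y} expressed the Lascoux polynomial $\mathfrak L_\alpha$ as the character of a subset $\SVT(\alpha)$ of $\SVT_n(\la)$, cut out by a right key condition.
By Theorem~\ref{T: Main}, this is a subset of a crystal basis.

\begin{prob}
Find a subspace of $M(\la;z)$, stable under the Borel subalgebra of $\gl_n$, whose reduction modulo $q$ is spanned by $\SVT(\alpha)$.
\end{prob}

\subsection{Filtrations}

Our modules are not semisimple. We do not claim that the components of a tensor product of crystals come from submodules or subquotients.

\begin{prob}
For generic $z$ and $z'$, does $M(\la;z)\otimes M(\mu;z')$ have a filtration with $c^\nu_{\la\mu}$ quotients of the form $M(\nu;z'')$ for each $\nu$, where $z''$ may vary?
\end{prob}

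\subsection{Other square root crystals}

The subalgebra of $\g$ generated by the $F_i$ and $\eta_i$ plays the role of the lower triangular subalgebra in this paper.

\begin{prob}
Is the square root of $\B(\infty)$ of~\cite{MS} the crystal of its enveloping algebra?
Is there a version of Theorem~\ref{T: Main} for the queer square root crystals of~\cite{MT}?
\end{prob}

\end{document}
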